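# Finite-Size Scaling of Self-Trapping and the Zeno Onset in a Dissipative Bose–Hubbard Dimer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ bosons in a double well with tunneling $J$, interaction $U$ and loss rate $\gamma$ in one well, working directly with the Lindblad equation. We determine the Liouvillian gap $\Delta_L$ with relative error $O(1/N)$, uniformly in $U$ and for all but exponentially small $\gamma$. The interaction enters through $u=2U^2N/J^2$. At large $N$, the gap peak that marks the Zeno onset stays at $\gamma=4J$ for $u<1$ and moves to $4Ju/\sqrt{2u-1}$ for $u>1$. We also prove that the infinite-time average of the population imbalance equals $4\Delta_L/\gamma-1$ for every $N$. These results give a closed-form phase diagram in which self-trapping is not re-entrant and the gap peak always lies on a phase boundary. Finally, we obtain the mean atomic lifetime with explicit error bounds. For large $N$ and $UN/J$ it is shortest at $\gamma\simeq4UN/\sqrt3$, far from the gap peak.

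## I. INTRODUCTION

A condensate in a double well either oscillates between the wells or, at sufficiently strong interaction, stays trapped in one of them [1–3]. Removing atoms from one well, which can be done with a focused electron beam [4], adds a second trapping mechanism through the quantum Zeno effect.

The lossy dimer has been approached in several ways. Hiller, Kottos and Ossipov analyzed its resonance widths at fixed particle number, numerically and semiclassically [5]. Graefe, Korsch and Niederle derived the corresponding non-Hermitian mean-field dynamics [6]. Shchesnovich and Konotop solved the master equation at $U=0$, where the dynamics changes character at $\gamma=4J$ [7]. By treating the interaction as an effective bias, they also estimated the loss rate per atom of an $n$-atom self-trapped state as
$$\Gamma_{\rm NL}(n)\approx\frac{4J^2\gamma}{\gamma^2+16U^2n^2}.$$
The slow decay of localized states in lossy chains has been treated perturbatively [8] and, for the classical equation, rigorously [9].

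For pure loss, the Liouvillian spectrum is determined by the non-Hermitian Hamiltonians of all particle-number sectors [10]. This reduction has been used to find gaps of fermionic Hubbard models [11,12]. It is also known that the gap need not set the relaxation time of a many-body system [13,14].

The closest work to ours is that of Saha and Dasgupta [15], who used mean-field integration and exact diagonalization for a few particles. At $U=0$ they found that the self-trapping transition, an exceptional point and the gap peak coincide. At $U>0$ they found a displaced peak, which they interpreted as the point of fastest relaxation and as no longer tied to the transition. They also reported re-entrant self-trapping for the imbalance averaged over a fixed time window. They left the scaling with particle number open.

In this work we determine that scaling. Our main result is
$$\boxed{\ \Delta_L=\min\Big\{\Delta_1,\ (1+\theta)\frac{\gamma}{4u}\Big\},\qquad u=\frac{2U^2N}{J^2},\qquad|\theta|\le\frac CN\ }\tag{1}$$
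where $\Delta_1=\gamma/4-\mathrm{Re}\sqrt{\gamma^2/16-J^2}$ is the one-particle gap. Precisely, there are absolute constants $C$ and $N_0$ such that Eq. (1) holds for all $N\ge N_0$, all $U\ge0$ and all $\gamma\ge\gamma_{\min}:=Je^{-N}/\max(1,u)$. At $U=0$ the second entry is read as $+\infty$.

The second entry agrees with the estimate $N\Gamma_{\rm NL}(N)/2$ for $\gamma\ll UN$. We prove that this rate is accurate wherever it controls the gap, and that no state in any sector decays more slowly than Eq. (1) allows. From this we obtain a sharp threshold and a scaling function for the Zeno onset. We also derive an exact relation between the gap and the order parameter, and error bounds for the atomic lifetime. All derivations are analytic.

Section II sets up the model. Section III relates the imbalance to the gap. Section IV gives the phase diagram and the lifetime. Section V locates the Zeno peak and proves Eq. (1), and Sec. VI concludes.

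## II. THEORETICAL SETUP

Let $a$ and $b$ annihilate bosons in the left and right wells. Write $A=a^\dagger a$, $B=b^\dagger b$ and $\hat n=A+B$. With $\hbar=1$, $J>0$, $\gamma>0$ and $U\ge0$, the model is
$$H=-J(a^\dagger b+b^\dagger a)+U(A^2+B^2),\qquad \dot\rho=\mathcal L\rho=-i[H,\rho]+\gamma\Big(a\rho a^\dagger-\tfrac12\{A,\rho\}\Big),\tag{2}$$
on the space $\hat n\le N$. Throughout, $U$ is the microscopic interaction. It is convenient to write $H=U\hat n^2-Q$, with
$$Q=J(a^\dagger b+b^\dagger a)+2UAB .$$

Let $M_n$ be the restriction of $-iQ+\gamma A/2$ to the $n$-particle sector. In the basis $|k,n-k\rangle$, the equation $M_nc=\lambda c$ reads
$$(d_k-\lambda)c_k=i(t_{k-1}c_{k-1}+t_kc_{k+1}),\tag{3}$$
$$d_k=\frac{\gamma k}2-2iUk(n-k),\qquad t_k=J\sqrt{(k+1)(n-k)} .$$
For a normalized eigenvector put $p_k=|c_k|^2$ and $m=\sum_kkp_k$. Then $\mathrm{Re}\,\lambda=\gamma m/2$. For $n\ge1$ we have $m>0$, because $|0,n\rangle$ is not an eigenvector. Let $m_n$ be the smallest value of $m$ in sector $n$. It is continuous in the parameters, since the eigenvalues are.

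The blocks of $\rho$ between sectors $n$ and $n'$ obey
$$\dot\rho_{nn'}=-M_n\rho_{nn'}-\rho_{nn'}M_{n'}^\dagger-iU(n^2-n'^2)\rho_{nn'}+\gamma a\rho_{n+1,n'+1}a^\dagger .\tag{4}$$
This system is block triangular [10]. Its decay rates are therefore $\mathrm{Re}\,\lambda+\mathrm{Re}\,\lambda'$, with $\lambda$ and $\lambda'$ eigenvalues of $M_n$ and $M_{n'}$. As in Ref. [15], the gap is the smallest decay rate among the nonzero eigenvalues of $\mathcal L$. Since $M_0=0$,
$$\Delta_L=\frac\gamma2\min_{1\le n\le N}m_n .\tag{5}$$

The eigenvalues of $M_1$ are $\lambda_\pm=\gamma/4\pm\sqrt{\gamma^2/16-J^2}$, so $\Delta_1=\gamma m_1/2$. We have $m_1=1/2$ for $\gamma\le4J$ and $m_1(1-m_1)=4J^2/\gamma^2$ for $\gamma\ge4J$. Hence
$$m_1\le\tfrac12,\qquad\gamma^2m_1\le8J^2,\qquad\lim_{\gamma\to\infty}\gamma^2m_1=4J^2 .\tag{6}$$
At $U=0$ the eigenvalues of $M_n$ are $j\lambda_++(n-j)\lambda_-$ with $0\le j\le n$, and thus $m_n=nm_1$.

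## III. SELF-TRAPPING

We use the imbalance $z=\langle A-B\rangle/\langle\hat n\rangle$ of Ref. [15]. Since $d\langle\hat n\rangle/dt=-\gamma\langle A\rangle=-\tfrac\gamma2(1+z)\langle\hat n\rangle$,
$$\bar z_T:=\frac1T\int_0^Tz\,dt=-1+\frac{2}{\gamma T}\ln\frac{N}{\langle\hat n\rangle_T}.\tag{7}$$
The order parameter is $\bar z=\lim_{T\to\infty}\bar z_T$.

### A. Exact dynamics

Suppose all atoms start in one well. Then, for every $N$, $U$ and $\gamma>0$,
$$\bar z=\frac{4\Delta_L}{\gamma}-1 .\tag{8}$$

By Eq. (7), it suffices to show that $t^{-1}\ln\langle\hat n\rangle_t\to-2\Delta_L$. The blocks $\rho_{nn}$ with $n\ge1$ form a closed linear system whose smallest decay rate is $2\Delta_L$. So $\langle\hat n\rangle_t$ is at most a polynomial times $e^{-2\Delta_Lt}$.

For the lower bound we must show that the slowest mode is populated. Equation (4) gives
$$R_n:=\int_0^\infty\rho_{nn}\,dt=\int_0^\infty e^{-M_nt}S_ne^{-M_n^\dagger t}\,dt,$$
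where $S_N=\rho(0)$ and $S_n=\gamma aR_{n+1}a^\dagger$ for $1\le n<N$. The matrix $M_N$ is tridiagonal with nonzero off-diagonal entries. The initial vector is therefore cyclic for it, and $R_N$ is positive definite. The operator $a$ maps sector $n+1$ onto sector $n$, so by downward induction every $R_n$ is positive definite.

Now choose $n$ and a unit vector $w$ with $M_n^\dagger w=\bar\lambda w$ and $\mathrm{Re}\,\lambda=\Delta_L$. The function $g=\langle w|\rho_{nn}|w\rangle$ is positive at some time $t_0$, and Eq. (4) gives $\dot g\ge-2\Delta_Lg$. Hence $\langle\hat n\rangle_t\ge g(t_0)e^{-2\Delta_L(t-t_0)}$ for $t\ge t_0$, which proves Eq. (8). The argument applies to any cyclic initial vector, and so to almost every pure $N$-particle state.

### B. Mean-field dynamics

For comparison, consider the two-mode Gross–Pitaevskii equations, whose polar form is given in Ref. [7]:
$$i\dot\psi_L=-J\psi_R+\big(2U|\psi_L|^2-\tfrac{i\gamma}2\big)\psi_L,\qquad i\dot\psi_R=-J\psi_L+2U|\psi_R|^2\psi_R .$$
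The total population decreases at the rate $\gamma|\psi_L|^2$, and $\psi_L\equiv0$ forces $\psi_R\equiv0$. By LaSalle's invariance principle, every solution tends to zero.

Perron's theorem [16] concerns a nonvanishing solution of $\dot\psi=-[M+K(t)]\psi$ with $K(t)\to0$. It states that $t^{-1}\ln\|\psi\|\to-\mathrm{Re}\,\lambda$ for some eigenvalue $\lambda$ of $M$. Here $\lambda=\lambda_\pm$. Equation (7) then gives
$$|\bar z_{\rm MF}|=\mathrm{Re}\sqrt{1-16J^2/\gamma^2}\tag{9}$$
for every $U$, every $\gamma>0$ and every nonzero initial state.

A finite window behaves differently. At $\gamma=0$, starting from one well, energy conservation gives $|\psi_L\psi_R|\le J/U$. For $UN>2J$, the imbalance then keeps its sign and satisfies $z^2\ge1-4J^2/(UN)^2$. By continuity, $|\bar z_T|$ stays away from zero at small $\gamma$ for each fixed $T$. Yet Eq. (9) shows that it vanishes as $T\to\infty$ for each $0<\gamma\le4J$. The weak-loss branch of a re-entrant mean-field diagram is thus a finite-time effect.

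## IV. INTERPLAY OF INTERACTION AND DISSIPATION

### A. Phase diagram

Combining Eq. (8) with Eq. (1), which is proved in Sec. V, gives
$$|\bar z|=\max\Big\{\mathrm{Re}\sqrt{1-16J^2/\gamma^2},\ \ 1-\frac{1+\theta}{u}\Big\}.\tag{10}$$
Define
$$\gamma_Z(u)=\begin{cases}4J,&u\le1,\\[2pt] 4Ju/\sqrt{2u-1},&u\ge1.\end{cases}\tag{11}$$
As $N\to\infty$ at fixed $u$ and $\gamma/J$, there are three phases.

| Phase | Region | $-\bar z$ |
|---|---|---|
| Balanced (oscillatory) | $u<1,\ \gamma<4J$ | $0$ |
| Trapped by interaction | $u>1,\ \gamma<\gamma_Z(u)$ | $1-1/u$ |
| Trapped by dissipation | $\gamma>\gamma_Z(u)$ | $\sqrt{1-16J^2/\gamma^2}$ |

They meet at $(u,\gamma)=(1,4J)$. The order parameter leaves zero continuously, with exponent $1/2$ in $\gamma$ and exponent $1$ in $u$. Between the two trapped phases its $\gamma$ derivative jumps. Its magnitude never decreases with $\gamma$, so there is no re-entrance.

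By Eq. (9), mean-field theory misses the phase trapped by interaction. That phase begins at $UN/J\simeq\sqrt{N/2}$, where losing the first of $N$ atoms becomes a slower process than the decay of a single atom.

### B. Lifetime of the trapped state

The infinite-time average is controlled by the late tail of the decay. To describe the bulk of the atoms, we start from $|0,N\rangle$ and consider the mean time an atom spends in the trap,
$$\tau=\frac1N\int_0^\infty\langle\hat n\rangle_t\,dt .$$
Put $\Lambda=U(N-1)/J$ and
$$\tau_0=\frac2\gamma+\frac{\gamma}{4J^2}+\frac{2U^2(N-1)(2N-1)}{3\gamma J^2}.\tag{12}$$
We show that, for all $N$, $U$ and $\gamma$,
$$\Big|\frac\tau{\tau_0}-1\Big|\le\frac{13J^2}{\gamma^2},\tag{13}$$
and that, whenever $\Lambda\ge1$,
$$\Big|\frac\tau{\tau_0}-1\Big|\le\frac3{2\Lambda}+\frac{6J^2}{\gamma^2}\Big(\frac2{N-1}+\sqrt{\frac2\Lambda}\Big).\tag{14}$$
At large $N$, the last two terms of $\tau_0$ are what one obtains by integrating $\dot n=-\Gamma_{\rm NL}n$. These bounds therefore control the estimate of Ref. [7] within the full quantum dynamics.

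*Exact sum rule.* Write $A^{(p)}=a^{\dagger p}a^p$ and $B^{(p)}=b^{\dagger p}b^p$. For a real function $f(A,B)$ define
$$\sigma_f=a^\dagger fb,\qquad X_f=\sigma_f+\sigma_f^\dagger,\qquad Y_f=i(\sigma_f-\sigma_f^\dagger),$$
and omit the subscript when $f=1$. For number-conserving $O$ we have $\mathcal L^\dagger O=-i[Q,O]+\gamma\mathcal DO$, where $\mathcal D$ multiplies $a^{\dagger p}a^q$ by $-(p+q)/2$ and does not act on $b$. The commutators we need are
$$-i[Q,f]=JY_{f(A+1,B)-f(A,B+1)},\qquad -i[Q,\sigma]=-iJ(B-A)-2iU\sigma_{B-A}.\tag{15}$$

If $O$ also annihilates the vacuum, put $[\![O]\!]=\int_0^\infty\langle O\rangle_tdt$. Then
$$[\![\mathcal L^\dagger O]\!]=-\langle O\rangle_0 .\tag{16}$$
Taking for $O$ the operators $\hat n$, $\hat n(\hat n-1)/2$ and $\hat n(\hat n-1)(2\hat n-1)/6$ gives
$$[\![A]\!]=\frac N\gamma,\qquad E:=[\![A^{(2)}+AB]\!]=\frac{N(N-1)}{2\gamma},\qquad[\![A(\hat n-1)^2]\!]=\frac{N(N-1)(2N-1)}{6\gamma}.$$
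The choice $O=B$ gives $[\![Y]\!]=N/J$. The choices $O=Y$ and $O=(\hat n-1)Q$ then give
$$[\![B-A]\!]=\frac{\gamma N}{4J^2}-\frac UJ[\![X_B-X_A]\!],\tag{17}$$
$$[\![3X_A+X_B]\!]+\frac{4U}J[\![2A^{(2)}B+AB^2]\!]=0 .\tag{18}$$
Now eliminate $X_B$, and use $2A^{(2)}B+AB^2=A(\hat n-1)^2-A(A-1)^2$ and $N\tau=[\![B-A]\!]+2[\![A]\!]$. The result is
$$\tau=\tau_0+\frac{4U}{NJ}[\![X_A]\!]-\frac{4U^2}{NJ^2}W,\qquad W=[\![A(A-1)^2]\!]\ge0 .\tag{19}$$

*Proof of Eq. (13).* We use the Cauchy–Schwarz inequality $|[\![F^\dagger G]\!]|^2\le[\![F^\dagger F]\!][\![G^\dagger G]\!]$. Let $\eta=4J^2/\gamma^2$. Equation (16) with $O=A^{(p)}$ gives
$$\gamma[\![A^{(p)}]\!]=J[\![Y_{A^{(p-1)}}]\!]\le2J\sqrt{[\![A^{(p)}]\!][\![A^{(p-1)}B]\!]},$$
so that
$$[\![A^{(p)}]\!]\le\eta\,[\![A^{(p-1)}B]\!].\tag{20}$$
In particular, $[\![A^{(2)}]\!]\le\min(1,\eta)E$. It follows that
$$|[\![X_A]\!]|\le2\sqrt{[\![A^{(2)}]\!][\![AB]\!]}\le\min(1,2\sqrt\eta)E,\qquad W\le(N-1)\eta E .$$
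The two corrections in Eq. (19) are therefore at most $2\Lambda\min(1,2\sqrt\eta)/\gamma$ and $2\Lambda^2\eta/\gamma$ in magnitude. On the other hand,
$$\gamma\tau_0\ge\frac1\eta+\frac{4\Lambda^2}3\ge\frac{4\Lambda}{\sqrt{3\eta}} .$$
The relative error is thus at most $(\sqrt3+\tfrac32)\eta<13J^2/\gamma^2$.

*Proof of Eq. (14).* The first correction has relative size at most $3/(2\Lambda)$, so only the bound on $W$ needs improving. Normal ordering in $a$ gives
$$Q^2=J^2(\sigma^2+\sigma^{\dagger2}+2AB+A+B)+2UJ(2X_{AB}+X_A+X_B)+4U^2(A^{(2)}+A)B^2 .$$
Apply Eq. (16) to $Q^2$, use $\langle Q^2\rangle_0=J^2N=\gamma J^2[\![A]\!]$, and eliminate $3X_A+X_B$ by Eq. (18). This leaves
$$8U^2[\![A^{(2)}B^{(2)}]\!]+6UJ[\![X_{AB}]\!]+J^2[\![\sigma^2+\sigma^{\dagger2}+2AB]\!]=0 .\tag{21}$$

Since $\sigma_{AB}=(a^2b)^\dagger ab^2$, we have the operator inequalities
$$\pm X_{AB}\le AB(\hat n-2),\qquad\pm Y_{AB}\le AB(\hat n-2).\tag{22}$$
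Thus $|[\![X_{AB}]\!]|\le(N-1)E$. Next, $[\![B^{(2)}]\!]\le(N-1)N\tau=2\gamma\tau E$. Equation (19) gives $\gamma\tau\le2+\eta^{-1}+2\Lambda^2+2\Lambda$, so $\min(1,\eta)\gamma\tau\le7\Lambda^2$ for $\Lambda\ge1$. Therefore
$$|[\![\sigma^2+\sigma^{\dagger2}]\!]|\le2\sqrt{[\![A^{(2)}]\!][\![B^{(2)}]\!]}\le8\Lambda E .$$

Equation (21) now yields $[\![A^{(2)}B^{(2)}]\!]\le2(N-1)^2E/\Lambda$. From $B\le1+\sqrt{B^{(2)}}$ and Cauchy–Schwarz we get $[\![A^{(2)}B]\!]\le E\,[1+(N-1)\sqrt{2/\Lambda}]$. Finally, by Eq. (20),
$$W=[\![A^{(3)}+A^{(2)}]\!]\le\eta E\,\big[2+(N-1)\sqrt{2/\Lambda}\big].$$
Inserting this in Eq. (19) and using $\gamma\tau_0\ge4\Lambda^2/3$ proves Eq. (14).

### C. Fastest emptying

As $N\to\infty$ and $\Lambda\to\infty$, at any relative rate, a loss rate that minimizes $\tau$ satisfies
$$\gamma_{\rm opt}=\frac{4UN}{\sqrt3}\,[1+o(1)],\qquad\tau_{\min}=\frac{2UN}{\sqrt3J^2}\,[1+o(1)].\tag{23}$$
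Within the range $\gamma\ge J$ this follows by minimizing $\tau_0$, because Eq. (14) gives $\tau/\tau_0\to1$ uniformly there. It remains to exclude $\gamma\le J$.

We have $\mathcal L^\dagger Q=-\gamma Q/2-\gamma UAB$ and $\langle Q\rangle_0=0$, so $\langle Q\rangle_t\le0$. Also $X^2\le X^2+Y^2=4AB+2\hat n$. Hence $4U^2\langle AB\rangle^2\le J^2(4\langle AB\rangle+2N)$, and at all times
$$\langle AB\rangle\le y:=\frac{J^2}{U^2}+\frac JU\sqrt{\frac N2}=o(N^2/\Lambda).$$

For $f=B^{(3)}+3AB^{(2)}$, Eq. (15) gives $\mathcal L^\dagger f=-6JY_{AB}-3\gamma AB^{(2)}$. By Eq. (22), $d\langle f\rangle/dt\ge-9J(N-2)y$ when $\gamma\le J$. Moreover $f\le(N-1)(N-2)\hat n$, with equality in the initial state. Thus $\langle\hat n\rangle_t\ge N-9Jyt/(N-1)$, and
$$\tau\ge\frac{N(N-1)}{18Jy}.$$
The ratio of this bound to $\Lambda/J$ diverges, which completes the proof of Eq. (23).

## V. LIOUVILLIAN SPECTRUM

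### A. The Zeno peak

We first draw the spectral consequences of Eq. (1). Any global maximizer $\gamma_*$ of $\Delta_L$ satisfies, uniformly in $U$,
$$\gamma_*=\gamma_Z(u)\,[1+O(1/N)],\qquad\Delta_L(\gamma_*)=\frac{J\,[1+O(1/N)]}{\sqrt{2\max(1,u)-1}} .\tag{24}$$

To see this, let $F_v=\min\{\Delta_1,\gamma/(4v)\}$ for $v\ge1$. This function rises linearly to the value $J/\sqrt{2v-1}$ at $\gamma_Z(v)$. Beyond that point it equals $\Delta_1$ and strictly decreases. Put $v_\pm=\max\{1,u/(1\mp C/N)\}$. Equation (1) says that $F_{v_+}\le\Delta_L\le F_{v_-}$ for $\gamma\ge\gamma_{\min}$. Smaller $\gamma$ cannot compete, since $\Delta_L\le\gamma/4$. Hence $F_{v_-}(\gamma_*)\ge\max F_{v_+}$, which implies
$$\frac{v_-}{v_+}\,\gamma_Z(v_+)\le\gamma_*\le\gamma_Z(v_+).$$
Since $v_\pm=\max(1,u)[1+O(1/N)]$, Eq. (24) follows.

The lower bound in Eq. (1) will be proved for all $\gamma>0$. Consequently, for $N\ge N_0$ and $u\le1-C/N$, the whole gap curve is *exactly* the noninteracting one. This includes the mean-field limit at any fixed $UN/J$, where $u\to0$. The displacement of the peak therefore disappears in that limit.

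The one-particle exceptional point survives for every $U$. On the operators $|\psi\rangle\langle0|$ with $\psi$ a one-particle state, $\mathcal L$ acts as $-M_1-iU$, which has a Jordan block at $\gamma=4J$. Below the threshold this point still sets the gap peak. Above it, the peak follows the boundary between the two trapped phases of Sec. IV A.

At fixed $U/J>0$ and large $N$, Eq. (24) gives $\gamma_*\simeq4U\sqrt N$. Equations (14) and (23) then yield
$$\frac{\tau(\gamma_*)}{\tau_{\min}}=\sqrt{\frac N{12}}\,[1+o(1)].\tag{25}$$
Thus tuning to the gap peak optimizes the asymptotic decay exponent, but it misses the shortest mean lifetime by an unbounded factor.

We now prove Eq. (1). From here on, $C$ and the constants in $O(\cdot)$ are absolute, and $C$ may change from line to line.

### B. Constraints on every eigenvector

Let $c$ be a normalized eigenvector of $M_n$, and let $V=\sum_k(k-m)^2p_k$. Multiply Eq. (3) by $\bar c_k$, take real parts and sum over a tail. This gives the flux balance
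$$\frac\gamma2\sum_{l>k}(l-m)p_l=t_k\,\mathrm{Im}(\bar c_kc_{k+1}).\tag{26}$$
Summing over $k$ and applying Cauchy–Schwarz yields
$$\gamma V\le2J\sqrt{mn}.\tag{27}$$

A second constraint comes from $\langle M_n^\dagger\sigma+\sigma M_n\rangle=\gamma m\langle\sigma\rangle$. By Eq. (15), this identity reads
$$iJ(n-2m)+\sum_{k=0}^{n-1}\sqrt{(k+1)(n-k)}\;\bar c_{k+1}c_k\Big[2iU(n-1-2k)+\frac\gamma2(2k+1-2m)\Big]=0 .$$
Apply Cauchy–Schwarz with $\sqrt{k+1}\,\bar c_{k+1}$ as one factor, and use $|n-1-2k|\le n-1$. We obtain
$$J^2(n-2m)^2\le mn\Big[4U^2(n-1)^2+\gamma^2\big(\tfrac14+V\big)\Big].\tag{28}$$

Suppose now that $n\ge2$ and $m<m_1$. Equations (6) and (27) give $m\gamma^2/4\le2J^2$ and $m\gamma^2V\le\sqrt{8n}\,J^2$. Since $n-2m\ge n-1$, Eq. (28) implies
$$4U^2nm\ge J^2(1-\epsilon_n),\qquad\epsilon_n=\frac{n(2+\sqrt{8n})}{(n-1)^2}=O(n^{-1/2}).\tag{29}$$

This is useful only for large $n$. For each fixed $n\ge2$, however, there is a number $\delta_n>0$ such that
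$$m_n<m_1\quad\Longrightarrow\quad U^2m_n\ge\delta_nJ^2 .\tag{30}$$
Otherwise, with $J=1$, there would be a sequence of parameters with $m_n<m_1$, $U^2m_n\to0$ and $\gamma\to\gamma_0\in[0,\infty]$. Each case is impossible.

(i) If $\gamma_0=0$, the right side of Eq. (28) tends to zero because $V\le n^2$. The left side is at least $1$.

(ii) If $\gamma_0=\infty$, Eqs. (6) and (27) give $m_n\to0$, $V\to0$ and $\limsup\gamma^2m_n\le4$. Equation (28) then gives $n^2\le n$.

(iii) If $0<\gamma_0<\infty$, Eq. (28) keeps $m_n$ away from zero, so $U\to0$. By continuity $m_n/m_1\to n>1$.

### C. Long-lived eigenvectors

Put $d=d_1=\gamma/2-2iU(n-1)$ and $\mu=nJ^2/|d|^2$. We show that, for all $n$ above an absolute constant, every normalized eigenvector of $M_n$ obeys
$$m\le0.55,\quad\mu\le0.55,\quad\gamma\ge\mu Je^{-2n}\qquad\Longrightarrow\qquad m=\mu\,[1+O(1/n)].\tag{31}$$
Since $\mu\simeq1/2$ at the threshold $u=1$, perturbation theory in $J$ does not suffice. We first show that the eigenvector is concentrated at small $k$, and then compare it with a coherent state.

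*Localization.* We have $p_0\ge1-m\ge0.45$ and $p_1\le m$. Equation (3) at $k=0$ gives $|\lambda|^2=\mu|d|^2p_1/p_0\le|d|^2$. With $\kappa_k=k(n-k)/n$, for $1\le k\le n-1$,
$$|d_k|\ge\kappa_k|d|,\qquad t_{k-1}^2,\ t_k^2\le2\kappa_k\mu|d|^2 .$$
If $\kappa_k\ge2$, then $|d_k-\lambda|\ge\kappa_k|d|/2$, and Eq. (3) gives
$$p_k\le\frac{32\mu}{\kappa_k}\max(p_{k-1},p_{k+1}).$$

Let $q_l=\max\{p_k:l\le k\le n-l\}$. On this range $\kappa_k\ge l/2$, so $q_l\le(64\mu/l)\,q_{l-1}$ for $4\le l\le n/2$. Since $q_3\le m$,
$$q_l\le\mu m\,\frac{64^l}{l!}\qquad(4\le l\le n/2).$$
With $h=\lfloor n/2\rfloor$, this gives $\sum_{k<h}k^4p_k\le Cm$.

The remaining values of $k$ include the mirror-image state trapped in the lossy well. We control them using Eq. (26) at $k=h-1$, where $t_k\le Jn$:
$$\sum_{k\ge h}k^4p_k\le\frac{2Jn^5}{\gamma}\,q_{h-1}\le2n^5e^{2n}\frac{64^{h-1}}{(h-1)!}\,m\le Cm .$$
Altogether,
$$\sum_kk^4p_k\le Cm .\tag{32}$$

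*Comparison with a coherent state.* Extend $c$ by zero to the Fock space of one oscillator with annihilation operator $\beta$. Put $\alpha=iJ\sqrt n/d$, so that $|\alpha|^2=\mu$. Dividing Eq. (3) by $d$ gives
$$(\beta^\dagger-\alpha)(\beta-\alpha)c=\nu c+r,\qquad\nu=\lambda/d+\alpha^2 .\tag{33}$$
With $s_k=\sqrt{(k+1)(1-k/n)}$, the remainder is
$$r_k=\Big(k-\frac{d_k}d\Big)c_k-\alpha(\sqrt k-s_{k-1})c_{k-1}-\alpha(\sqrt{k+1}-s_k)c_{k+1},$$
where terms containing $c_j$ with $j<0$ or $j>n$ are absent. For $0\le k\le n$,
$$\Big|k-\frac{d_k}d\Big|=\frac{2Uk(k-1)}{|d|}\le\frac{k(k-1)}{n-1},\qquad0\le\sqrt{k+1}-s_k\le\frac{k\sqrt{k+1}}n .$$
Equation (32) therefore gives $\|r\|\le C\sqrt m/n$.

Let $\varphi$ be the normalized coherent state with $\beta\varphi=\bar\alpha\varphi$. It is orthogonal to the left side of Eq. (33), so $\nu\langle\varphi|c\rangle=-\langle\varphi|r\rangle$. Its vacuum weight is $e^{-\mu}\ge0.57$. Separating the vacuum components of $\varphi$ and $c$, we find
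$$|\langle\varphi|c\rangle|\ge\sqrt{0.57\times0.45}-\sqrt{0.43\times0.55}>0.02 .$$
Hence $|\nu|\le50\|r\|$.

For any finitely supported vector $\xi$,
$$\|(\beta^\dagger-\alpha)\xi\|^2=\|\xi\|^2+\|(\beta-\bar\alpha)\xi\|^2\ge\|\xi\|^2 .$$
Taking $\xi=(\beta-\alpha)c$ and using Eq. (33) gives $\|\beta c-\alpha c\|\le51\|r\|$. Since $\|\beta c\|=\sqrt m$ and $\|\alpha c\|=\sqrt\mu$, we conclude that $|\sqrt m-\sqrt\mu|\le C\sqrt m/n$. This proves Eq. (31).

### D. Proof of the gap formula

The case $U=0$ was settled in Sec. II. Let $U>0$, and note that $1/(2u)=J^2/(4U^2N)$. By Eq. (5), it suffices to show
$$\min\Big\{m_1,\frac{1-C/N}{2u}\Big\}\le\min_{1\le n\le N}m_n\le\min\Big\{m_1,\frac{1+C/N}{2u}\Big\}.\tag{34}$$

*Lower bound, for all $\gamma>0$.* Only sectors with $m_n<m_1$ need to be considered. Fix $n_1$ such that $\epsilon_n\le1/2$ for $n\ge n_1$.

For $2\le n<n_1$, Eq. (30) gives $m_n\ge1/(2u)$ once $N\ge\max_{2\le n<n_1}1/(4\delta_n)$. For $n_1\le n\le N/2$, Eq. (29) gives $m_n\ge J^2/(8U^2n)\ge1/(2u)$.

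Now let $N/2<n\le N$. If $\gamma<Je^{-N}$, Eq. (28) with $V\le n^2$ directly gives $4U^2nm_n\ge J^2(1-C/N)$. If $\gamma\ge Je^{-N}$, Eq. (29) shows that, for large $N$,
$$\mu\le\frac{nJ^2}{4U^2(n-1)^2}\le\frac{n^2}{(n-1)^2}\,\frac{m_n}{1-\epsilon_n}\le0.55 .$$
Equation (31) then applies. Together with Eq. (6), it gives
$$nJ^2(1-C/N)\le m_n|d|^2\le4U^2n^2m_n+2J^2 .$$
In both cases $m_n\ge(1-C/N)J^2/(4U^2n)\ge(1-C/N)/(2u)$.

*Upper bound, for $\gamma\ge\gamma_{\min}$.* In the sector $n=N$,
$$\mu\le\frac{N^2}{(N-1)^2}\,\frac1{2u}.\tag{35}$$
If $\mu>0.52$, the right side of Eq. (34) equals $m_1$ and there is nothing to prove. Otherwise $\mu\le1/\max(1,u)$, so $\gamma\ge\mu Je^{-2N}$.

Replace $J$ by $sJ$ with $0\le s\le1$. The inequalities $\mu\le0.52$ and $\gamma\ge\mu Je^{-2N}$ persist along this path. The function $m_N(s)$ is continuous and vanishes at $s=0$. It can never equal $0.55$, because Eq. (31) would then give $0.55\le0.52(1+C/N)$, which is false for large $N$. Thus $m_N<0.55$ at $s=1$, and Eqs. (31) and (35) give $m_N\le(1+C/N)/(2u)$. This proves Eq. (34), and hence Eq. (1). ∎

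Some lower limit on $\gamma$ is necessary in Eq. (1). Exchange of the wells combined with complex conjugation maps an eigenvalue $\lambda$ of $M_n$ to $\gamma n/2-\bar\lambda$. The tridiagonal matrix $Q$ has simple spectrum, so at fixed $N$ and $U$ this map fixes every eigenvalue once $\gamma$ is small enough. Then $\mathrm{Re}\,\lambda=\gamma n/4$ and $\Delta_L=\gamma/4$, even for $u>1$. Physically, tunneling between the two self-trapped states [17] becomes faster than the loss.

## VI. CONCLUSION

We have determined the Liouvillian gap of the lossy Bose–Hubbard dimer at large particle number, and shown that it fixes the long-time imbalance exactly. The interaction displaces the Zeno peak only beyond $U\simeq J/\sqrt{2N}$. In the scaling limit, the displacement begins as $2J(u-1)^2$, and the peak position approaches $4U\sqrt N$ for large $u$. The correspondence between the peak and a self-trapping transition, observed in Ref. [15] at $U=0$, extends to every $u$ when the quantum imbalance is averaged over infinite time. Under that average there is no re-entrance. The mean atomic lifetime has its own optimum, at $\gamma\simeq4UN/\sqrt3$.

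Equations (8), (13) and (19) hold for every particle number. The constants $C$ and $N_0$ in Eq. (1) have not been evaluated, so that formula makes no quantitative claim for systems of only a few atoms. Useful values of these constants, and the rounding of the transitions at finite $N$, remain to be found.
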